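\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Cat}{\mathcal{M}od}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\SSy}{\mathsf{SSy}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill{\bf QED}\bigskip}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\title{Testing definitional equivalence of theories without ultraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andr\'eka, Madar\'asz, N\'emeti and Sz\'ekely characterized definitional equivalence by bijections of model classes that preserve isomorphisms and ultraproducts. We remove the ultraproducts for a class of complete theories that includes all completions of $\PA$ and $\ZF$. Two such theories are definitionally equivalent as soon as their model categories are concretely equivalent, or one pair of monster models has the same automorphism group (Theorem~\ref{main}). Under elimination of imaginaries, any equivalence of categories will do. For incomplete theories of the same kind, it suffices to preserve the ultraproducts of one ultrafilter on $\omega$ up to natural isomorphism. We also show that a countable arithmetically saturated model of $\PA$ is determined by its abstract automorphism group (Theorem~\ref{arith}), answering a question of Nurkhaidarov and Schmerl.
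\end{abstract}

\section{Introduction}

{\bf Definitional equivalence and ultraproducts.}
Two theories are definitionally equivalent if, once their signatures are made disjoint, they have a common extension by definitions. Building on van Benthem and Pearce \cite{vBP}, Andr\'eka, Madar\'asz, N\'emeti and Sz\'ekely \cite[Theorem 2]{AMNS} proved that this happens exactly when some bijection between the model classes preserves universes, isomorphisms and ultraproducts. Equivalently, some concrete equivalence between the categories of models and elementary embeddings preserves ultraproducts \cite[Corollary 3]{AMNS}. Here preservation means literal equality of structures. They close by suggesting that one look for an analogue in which ultraproducts do not occur.

We prove such an analogue for the theories that we call \emph{rich}. These include all extensions of $\PA$, $\ZF$, second-order arithmetic and Kelley--Morse set theory in their own languages. For rich theories, Theorem~\ref{main} weakens the above criterion in three ways.
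\begin{itemize}
\item For complete theories the ultraproduct condition is deleted. Even the correspondence between model classes can be cut down to a single pair of monster models with the same automorphism group.
\item For incomplete theories, equality for all ultrafilters is replaced by a natural isomorphism for one ultrafilter on $\omega$. No coherence conditions are imposed.
\item If the theories eliminate imaginaries, the functor need not preserve universes.
\end{itemize}
For example, a completion of $\PA$ or of $\ZF$ is determined by its bare category of models.
\bigskip

{\bf Reconstruction from symmetries.}
The general theorems that recover a theory from its models equip the models with extra structure. Makkai \cite{Makkai} and Lurie \cite{Lurie} use ultraproducts with coherence data, and Awodey and Forssell \cite{AF} use a topology. See \cite{DPM} for the connection with Morita equivalence and \cite{DTY} for recent extensions. The closest results without such structure concern $\aleph_0$-categorical theories. These are recovered from a topological automorphism group by Ahlbrandt and Ziegler \cite{AZ}, and, when $G$-finite, from the category of models by Lascar \cite{La82}. Without $G$-finiteness there are counterexamples to purely algebraic reconstruction \cite{EH,BEKP}. Our theories are never $\aleph_0$-categorical.

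For arithmetic the problem has its own history. Let $M,N$ be countable arithmetically saturated models of $\PA$ with isomorphic automorphism groups. Kossak and Schmerl \cite{KS95} proved that their standard systems agree. Nurkhaidarov and Schmerl \cite{NS15} proved that the Turing jumps of their theories are Turing equivalent, and left open whether $M\cong N$ (see Question 7 there and the sentence after it). In \cite{NS14} they obtained continuum many different groups from uncountable saturated models. To our knowledge these are the strongest earlier results. Theorem~\ref{arith} shows that in both settings the group determines the model.
\bigskip

{\bf Method and limits.}
The automorphism group of a monster model sees the complete types, as orbits, but it does not obviously see which unions of orbits are definable. We show that, when finite sets can be coded, every definable relation on an orbit is obtained from finitely many orbits by conjunction and existential quantification. Such a description can be read in any other monster model with the same group.

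The combinatorial step is a colour-focusing argument, of the kind used for van der Waerden's theorem and in Tutte's graphs of large chromatic number. We apply it to coheirs, whose use in Ramsey theory is developed in \cite{CZ}. Recovering a universe from pairs of realizations of one type is modelled on Weil's group chunk theorem. The passage from bi-interpretability to definitional equivalence is due to Friedman and Visser \cite{FV}.

Our criterion does not apply to all theories, and Example 1 shows that it cannot. Example 2 shows that incomplete theories need some condition beyond equivalence of categories. Section 2 contains these examples and the combinatorics, Section 3 the reconstruction from one group, Section 4 the main theorem, and Section 5 the application to arithmetic.

\section{Testing with orbits}

Theories are consistent and one-sorted. \emph{Definable} means definable without parameters, unless parameters are mentioned. A \emph{relatively definable} subset of $X$ is the intersection of $X$ with a definable set. We write $\Cat(T)$ for the category of models of $T$ and elementary embeddings. A functor is \emph{concrete} if it leaves universes and underlying maps unchanged.

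Interpretations may use tuples and quotients, so the domain $Y$ of an interpretation $\Delta$ of $T_2$ in $T_1$ is a definable set of imaginaries. Recall that $\Delta$ is one half of a bi-interpretation exactly when the following hold. We then call $\Delta$ \emph{invertible}.
\begin{description}
\item[(I1)] Every completion of $T_2$ is the theory of $\Delta(M)$ for some $M\models T_1$.
\item[(I2)] Every definable subset of a power of $Y$ is, provably in $T_1$, defined by the translation of a formula of $T_2$.
\item[(I3)] Provably in $T_1$, some definable partial function maps a power of $Y$ onto the universe.
\end{description}

A theory \emph{codes finite sets} if there is a formula $x\in e$ such that, in each model, every finite set of elements is $\{x:x\in e\}$ for some $e$. (This is Vaught's weak set theory.) The models are then infinite. Using Kuratowski pairs, whose codes need not be unique, we get formulas $\varepsilon_n(x_1,\dots,x_n,e)$ that code all finite sets of $n$-tuples in the same way. The theory is \emph{sequential} if, for some such formula, it also proves that for all $e,x$ there is an element whose members are $x$ and the members of $e$. It is \emph{definably rigid} if no model has a non-identity automorphism that is definable with parameters.

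We call a theory \emph{rich} if it has a finite signature, is sequential and definably rigid, and defines two injections of the universe into itself with disjoint ranges. The theories listed in the introduction are rich; definable rigidity follows by induction or $\in$-induction, together with extensionality. A theory \emph{eliminates imaginaries} if, in each completion, every definable set of imaginaries has a definable injection into the universe. Extensions of $\PA$ do so by taking least elements, and extensions of $\ZF$ by Scott's trick.
\bigskip

\noindent{\bf Example 1.} (completeness is not enough) In \cite[Example 2]{AMNS} there are complete theories in a finite signature that are not bi-interpretable, although their model categories are concretely isomorphic. The isomorphisms between ultraproducts in \cite[Lemma 2]{AMNS} move only the ultraproduct of the standard parts, on which elementary embeddings act trivially. So they can be chosen naturally. Thus none of the tests in Theorem~\ref{main} works for arbitrary theories. $\Box$
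\bigskip

\noindent{\bf Example 2.} (richness is not enough) Let $T_1$ be $\PA$ with an extra constant $c$. Let $T_2$ add a unary predicate $Q$, with axioms saying that $Q$ is empty or universal, and that if it is universal then $c=0$ and each sentence of $\Th(\mathbb N)$ holds. Both theories are rich and eliminate imaginaries. The category $\Cat(T_2)$ is $\Cat(T_1)$ with one more copy of $\Cat(\Th(\mathbb N))$. But $\Cat(T_1)$ already has infinitely many such components, one for each standard value of $c$. So the two categories are concretely isomorphic. The theories are not definitionally equivalent, since only $T_1$ is recursively axiomatizable. $\Box$
\bigskip

Let $\lambda$ be an uncountable regular cardinal larger than the signatures under consideration. \emph{Small} means of size less than $\lambda$. A \emph{monster}, or $\lambda$-monster, is a $\lambda$-saturated model in which every elementary map between small subsets extends to an automorphism. Every theory with infinite models has monsters. In this section $C$ is a monster, $G=\Aut(C)$, and $G_B$ is the pointwise stabilizer of $B$. Tuples may have any small length.

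Let $A\prec C$ be small. Every type over $A$ extends to a \emph{coheir}, that is, a complete type over $C$ that is finitely satisfiable in $A$. Coheirs are $G_A$-invariant. Given coheirs $q_1,\dots,q_m$, a \emph{thread} is a sequence $(a_1,\dots,a_m)$ in which $a_i$ realizes $q_i$ over $Aa_1\dots a_{i-1}$. By invariance, all threads have the same type over $A$. A \emph{Morley sequence} of a coheir $q$ over a small $B\supseteq A$ is a sequence in which each term realizes $q$ over $B$ and the earlier terms. Its increasing subsequences of a given finite length all have the same type over $B$.

\begin{lem}\label{ramsey}
Let $q_1,\dots,q_m$ be coheirs of the same type $p$ over $A$, and let $r\ge1$. There is a finite sequence $c_1,\dots,c_N$ of realizations of $p$ with the following property. For every colouring of $\{1,\dots,N\}$ with $r$ colours, there are $n_1<\dots<n_m$ of one colour such that $(c_{n_1},\dots,c_{n_m})$ is a thread.
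\end{lem}

\pf We use induction on $m$; the case $m=1$ is trivial. Call the threads for $q_1,\dots,q_{m-1}$ \emph{short}, and let $\Omega_1$ be a sequence that works for them. We construct finite sequences $\Omega_s$ such that every $r$-colouring of the positions of $\Omega_s$ without a monochromatic thread has monochromatic short threads in at least $s$ colours. Then $\Omega_{r+1}$ is as required.

Suppose $\Omega_s$ is given. For each term $c$ of $\Omega_1$, choose a $G_A$-conjugate $\Omega_s^c$ of $\Omega_s$ over which $c$ realizes $q_m$. To get one, realize $q_m$ over $A\Omega_s$ and move the realization to $c$. Let $\Omega_{s+1}$ consist of all the $\Omega_s^c$, followed by $\Omega_1$.

Consider a colouring of $\Omega_{s+1}$ without a monochromatic thread. The final part $\Omega_1$ contains a short thread of some colour $\gamma$. Let $c$ be one of its terms. The part $\Omega_s^c$ contains monochromatic short threads in $s$ colours. None of these colours is $\gamma$, since otherwise we could append $c$. This gives $s+1$ colours. \qed

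The next lemma distributes a tuple satisfying $\varphi$ among $k$ coded tables $e^1,\dots,e^k$, under a common key $y$. Each table alone reveals nothing about the type of the whole tuple, but together they guarantee $\varphi$.

\begin{lem}\label{tables}
Suppose $\Th(C)$ codes finite sets. Let $p$ be a complete type over $A$ that is not realized in $A$, let $k\ge2$, and let $\varphi(v^1,\dots,v^k)$ be a formula over $A$. Let $(t_i)_{i\in I}$ be a small family of complete types over $A$ containing $p(v^1)\cup\dots\cup p(v^k)\cup\{\varphi\}$. Then there are a formula $\varepsilon(y,v,e)$, realizations $y_i$ of $p$ and $b_i=(b_i^1,\dots,b_i^k)$ of $t_i$, small models $A\subseteq N_j\prec C$, and elements $e^j\in N_j$, such that
\begin{description}
\item[(a)] for each $j$, the type of $(y_i,b_i^j)$ over $N_j$ does not depend on $i$;
\item[(b)] $\varepsilon(y_i,b_i^j,e^j)$ holds for all $i,j$;
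\item[(c)] for all $y,v^1,\dots,v^k$, if $\bigwedge_j\varepsilon(y,v^j,e^j)$ holds then so does $\varphi(v^1,\dots,v^k)$.
\end{description}
\end{lem}

\pf Let $y^\circ$ be an entry of $y$ that $p$ places outside $A$. Let $v^\circ$ be a finite part of $v$ such that $\varphi$ depends only on $(v^1)^\circ,\dots,(v^k)^\circ$. Take $\varepsilon(y,v,e)$ to be $\varepsilon_n(y^\circ,v^\circ,e)$ for the appropriate $n$.

Let $H(w)$ be a set of Henkin witness axioms over $A$ in a small tuple $w$ of variables. So every realization of $H$ enumerates an elementary submodel containing $A$, and every element of $C$ is the first entry of some realization. We look for $N_j$ as the range of some $w^j\models H$, with $e^j$ its first entry. The lemma then asserts that a small set of formulas is satisfiable. By saturation we may assume that $I=\{1,\dots,m\}$, and replace (a) by the requirement that, for each $j$, the triples $(w^j,y_i,b_i^j)$ agree on a given finite set $\Phi$ of formulas over $A$.

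Choose coheirs of $t_1,\dots,t_m$ and a thread $(b_1,\dots,b_m)$ for them. Also fix a coheir $q$ of $p$.

Consider one $j$. The sequence $(b_1^j,\dots,b_m^j)$ is a thread for $m$ coheirs of $p$. Apply Lemma~\ref{ramsey} to these, with $r=2^{|\Phi|}$, to get $c_1,\dots,c_N$. Let $z_1,\dots,z_N$ be a Morley sequence of $q$ over $Ac_1\dots c_N$. Let $w^j\models H$ have a first entry that codes $\{(z_n^\circ,c_n^\circ):n\le N\}$. Colour $n$ by the set of formulas in $\Phi$ satisfied by $(w^j,z_n,c_n)$, and take a monochromatic thread at positions $n_1<\dots<n_m$. Applying an element of $G_A$ to $w^j$ and all the $c_n,z_n$, we may assume that $c_{n_i}=b_i^j$ for every $i$.

Having done this for every $j$, let $(y_s)_{s\in\mathbb Q}$ be a Morley sequence of $q$ over $A$ and all $k$ sequences $(c_n)$. For each $j$ choose an increasing map $s^j:\{1,\dots,N\}\to\mathbb Q$ with $s^j(n_i)=i$. (Here $N$ and the $n_i$ depend on $j$.) Do this so that the ranges of distinct maps meet only in $\{1,\dots,m\}$. The sequences $(z_n)$ and $(y_{s^j(n)})$ have the same type over $Ac_1\dots c_N$. Moving $w^j$ and the $z_n$ by an automorphism that fixes this set, we may assume $z_n=y_{s^j(n)}$. Now (b) and the finite version of (a) hold.

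The elements $y_s^\circ$ are pairwise distinct, because $q$ is finitely satisfiable in $A$ and they lie outside $A$. As $k\ge2$, the premise of (c) forces $y^\circ=y_i^\circ$ for some $i\le m$. It then forces $(v^j)^\circ=(b_i^j)^\circ$ for all $j$, so $\varphi$ holds. \qed

Let $\pi(y,e)$ be the unique $x$ with $\varepsilon_2(y,x,e)$. It is undefined if there is no unique such $x$.

\begin{lem}\label{cover}
Suppose $\Th(C)$ codes finite sets, and let $B\subseteq C$ be small. There are $y,e\in C$ such that $\pi$ maps the product of orbits $G_By\times G_Be$ onto $C$.
\end{lem}

\pf Choose a small family $(a_i)$ that meets every nonempty $B$-definable subset of $C$. Choose distinct elements $y_i$, all of the same type over $B$. By coding and saturation there is $e$ with $\pi(y_i,e)=a_i$ for all $i$. Let $y$ be one of the $y_i$. The image of $G_By\times G_Be$ is type-definable over $B$ and contains every $a_i$, so it is all of $C$. \qed

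\section{Testing with one automorphism group}

We first show that two structures which agree on one sufficiently large type are bi-interpretable. The lemma is stated so that it applies to countable models too.

\begin{lem}\label{glue}
For $j=1,2$, let $P_j$ be the set of realizations in an infinite structure $M_j$ of a complete type $p_j$, in any number of variables. Assume the following.
\begin{description}
\item[(a)] Every formula consistent with $p_j(v^1)\cup\dots\cup p_j(v^N)$ is satisfied in $P_j^N$.
\item[(b)] A definable partial function $\pi_j$ maps $P_j\times P_j$ onto $M_j$.
\item[(c)] $P_1$ and $P_2$ are identified with one set $P$, in such a way that $M_1$ and $M_2$ relatively define the same subsets of each $P^N$.
\end{description}
Call $R\subseteq M_1^n\times M_2^m$ \emph{joint} if its preimage in $P^{2n+2m}$ under $\pi_1^n\times\pi_2^m$ is relatively definable. Then there are a definable set $Y$ in $M_1^{\eq}$ and a bijection $\iota:M_2\to Y$ such that $\iota\pi_2$ is the restriction of a definable function of $M_1^{\eq}$, and $R$ is joint if and only if $(\id\times\iota)(R)$ is definable. The same holds with the structures exchanged. In particular, $\Th(M_1)$ and $\Th(M_2)$ are bi-interpretable.
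\end{lem}

\pf By (a) and compactness, a formula of $M_1$ that holds throughout $P^N$ still holds when $P$ is enlarged to the set defined by a suitable $\psi\in p_1$. Only finitely many coordinates are involved at any time.

By (c), the domain and the kernel of $\pi_2$ are relatively definable in $M_1$. After such an enlargement, the same formulas define a set and an equivalence relation on it. Let $g$ be the quotient map. The rule $\iota(\pi_2(d))=g(d)$ gives an injection of $M_2$ into a sort of $M_1^{\eq}$.

Preimages of definable sets under $\id\times\iota$ are clearly joint. Conversely, let $R$ be joint. Its preimage in $P^{2n+2m}$, and the preimage of its complement, have disjoint images under the definable map $\pi_1^n\times g^m$. The images remain disjoint after a suitable enlargement of $P$, and then they are definable. So the joint sets are exactly the preimages of definable sets under $\id\times\iota$.

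It follows that joint subsets of $M_1^n$ are definable, and that the projection of a joint set along an $M_1$-coordinate is joint. By symmetry, the same is true for $M_2$. The relation $g(d)=\iota(c)$, between finite tuples $d$ from $M_1$ and $c\in M_2$, is joint. Projecting along $c$ shows that $Y=\iota(M_2)$ is definable. This proves the assertions about $\iota$.

In particular, $\iota$ matches the definable subsets of $M_2^m$ with those of $Y^m$. The symmetric statement gives a partial map from some $M_2^m$ onto $M_1$ with joint graph, and $\iota$ turns it into a definable map. So (I1)--(I3) hold. \qed

Now let $C_1,C_2$ be $\lambda$-monsters. An isomorphism between their automorphism groups is \emph{bicontinuous} if it is a homeomorphism for the topologies in which the pointwise stabilizers of small sets are the basic neighbourhoods of the identity. If the two monsters have the same universe and the same group, the identity map is bicontinuous.

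Fix a bicontinuous isomorphism, and use it to regard one group $G$ as acting on both monsters. A \emph{base} is a pair $A=(A_1,A_2)$ of small elementary submodels $A_j\prec C_j$ with $G_{A_1}=G_{A_2}$. We write $G_A$ for this group. Any small subsets of $C_1$ and $C_2$ are contained in a base. Indeed, choose increasing chains of small submodels with $G_{A_1^{n+1}}\subseteq G_{A_2^n}\subseteq G_{A_1^n}$ and take their unions. Conjugates of bases are bases.

A \emph{point over $A$} is a pair $u=(u_1,u_2)$ of tuples enumerating a base that contains $A$. For each $j$, the map $u\mapsto u_j$ identifies its $G_A$-orbit with the set of realizations of $\tp(u_j/A_j)$. Likewise, the $G_A$-orbit of a finite sequence of points is described by a complete type over $A_1$ in $C_1$, and also by a complete type over $A_2$ in $C_2$.

\begin{lem}\label{same}
Suppose $\Th(C_1)$ codes finite sets, and let $P$ be the $G_A$-orbit of a point over $A$. Every $R\subseteq P^k$ that is relatively $A_1$-definable in $C_1$ is relatively $A_2$-definable in $C_2$.
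\end{lem}

\pf We may assume that $k\ge2$, that $R\neq\emptyset$, and that $P$ has more than one element. Let $p$ be the type of $P$ in $C_1$, and let $\varphi$ define $R$. Choose a small family $(t_i)$ that is dense among the types over $A_1$ of members of $R$. Apply Lemma~\ref{tables}, and regard the $y_i$ and $b_i^j$ as members of $P$.

For each $j$, choose a point $w^j$ over $A$ whose first component contains $N_j$. Conjugating over $N_j$, we may assume that this component realizes a coheir of its type over $N_j$, restricted to $N_j$ and all the $y_i,b_i$. By (a) and the invariance of the coheir, the triples $(w^j,y_i,b_i^j)$, for $i\in I$, lie in a single $G_A$-orbit $O_j$. Let $O$ be the $G_A$-orbit of $(w^1,\dots,w^k)$. We claim that, for $v\in P^k$,
\begin{equation}\label{pp}
v\in R\iff \exists x^1\dots x^k\,\exists y\ \Bigl[(x^1,\dots,x^k)\in O\ \wedge\ \bigwedge_{j}(x^j,y,v^j)\in O_j\Bigr].
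\end{equation}
If the right side holds, we may conjugate so that $x^j=w^j$ for all $j$. Then (b) and (c) give $v\in R$. Conversely, the right side defines a set that is type-definable over $A_1$ and contains every $b_i$. By density it contains $R$.

The right side of (\ref{pp}) mentions only orbits of points, so by saturation it is also type-definable over $A_2$ in $C_2$. The same argument applies to $P^k\setminus R$. By compactness, $R$ is relatively $A_2$-definable. \qed

\begin{thm}\label{group}
Let $T_1,T_2$ be complete theories that code finite sets. Suppose they have $\lambda$-monsters $C_1,C_2$ whose automorphism groups are bicontinuously isomorphic.
\begin{description}
\item[(i)] $C_1$ and $C_2$ become bi-interpretable after small sets of parameters are named.
\item[(ii)] If $T_2$ is definably rigid and has a finite signature, there are an invertible interpretation $\Delta$ of $T_2$ in $T_1$ and an isomorphism $C_2\to\Delta(C_1)$ that commutes with the group actions.
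\end{description}
\end{thm}

\pf Let $A$ be any base. Apply Lemma~\ref{cover} in each $C_j$ over $A_j$, and take a point over $A$ that contains the resulting elements. Its orbit $P$ satisfies hypothesis (b) of Lemma~\ref{glue} for the structures $(C_j,A_j)$. Hypothesis (a) holds by saturation, and (c) by Lemma~\ref{same} and symmetry. This proves (i). Call the resulting joint sets \emph{$(A,P)$-joint}. The resulting bijection $\iota:C_2\to Y$ is $G_A$-equivariant, since $\pi_2$ and $\iota\pi_2$ are.

To prove (ii), we first compare different bases. Let $(A',P')$ be another such choice, with $A\subseteq A'$ and with maps $\pi_j'$. We claim that $(A,P)$-joint sets are $(A',P')$-joint. The elements of $\iota(A_2')$ are fixed by $G_{A'}$, so they are definable over $A_1'$. For $u\in P'$, each entry of $\iota(u_2)$ is fixed by $G_{u_1}$. So it is the value at $u_1$ of an $A_1'$-definable function, and by equivariance the same function works throughout $P'$. Since $\iota$ carries definable relations to $A_1$-definable ones, $\iota\pi_2'$ is the restriction of an $A_1'$-definable function. An $(A,P)$-joint set is the preimage of an $A_1$-definable set under $\id\times\iota$, so the claim follows.

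Call a relation \emph{joint} if it is $(A,P)$-joint for some $A,P$. We allow imaginaries by pulling back to tuples. Any two bases lie in a third, so the joint relations are closed under first-order operations. They are permuted by $G$. Those involving only $C_j$ are exactly the relations definable with parameters in $C_j$.

We now remove the parameters by the usual gluing along canonical isomorphisms. As the signature of $T_2$ is finite, $\iota$ is a joint isomorphism of $C_2$ onto a structure $Y_a$ defined in $C_1^{\eq}$ from a finite tuple $a$. Let $Y_{a'}$ be defined by the same formulas from $a'$, and put $p=\tp(a)$. Conjugating $\iota$, we get a joint isomorphism $\iota_{a'}:C_2\to Y_{a'}$ for every $a'\models p$. It is unique, by definable rigidity. For the same reason, $\iota_{a''}\iota_{a'}^{-1}$ is the only isomorphism $Y_{a'}\to Y_{a''}$ that is definable with parameters.

For a given formula $\theta$, the statement that some instance of $\theta$ defines an isomorphism $Y_{a'}\to Y_{a''}$ is a first-order condition on $(a',a'')$. By compactness, finitely many formulas $\theta$ suffice for all $a',a''\models p$. By uniqueness, a single formula $E(a',y';a'',y'')$ therefore defines all the maps $\iota_{a''}\iota_{a'}^{-1}$. By compactness again, there is $\psi\in p$ such that $E$ defines a system of isomorphisms, closed under composition, between all the $Y_{a'}$ with $\psi(a')$. Let $\Delta(C_1)$ be the quotient of their disjoint union by $E$, and let $Y^*$ be its domain. This structure is defined without parameters. The map
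\[\iota^*(c)=(a,\iota_a(c))/E\]
is a joint isomorphism $C_2\to\Delta(C_1)$. It is $G$-equivariant, since $\sigma\iota_a=\iota_{\sigma a}\sigma$ for $\sigma\in G$.

In a monster, a relation is definable exactly when it is invariant and definable with parameters. So $\iota^*$ matches the definable relations on $C_2$ with those on $Y^*$, which gives (I2). Each element of $C_1$ is fixed by the stabilizer of a small subset of $C_2$, so it is definable from finitely many elements of $Y^*$. By compactness, the images of finitely many definable partial functions on powers of $Y^*$ cover $C_1$. We combine them into one function, using equalities between extra arguments to choose among them. This gives (I3), and (I1) holds by completeness. \qed

\section{Testing with model categories}

Let $U$ be an ultrafilter. A functor $F$ \emph{preserves $U$-ultraproducts up to natural isomorphism} if there are isomorphisms $F(\prod_UM_i)\cong\prod_UF(M_i)$ that are natural in the family $(M_i)$. We will use naturality only for automorphisms of the $M_i$.

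We also use the main theorem of Friedman and Visser \cite[Section 5]{FV}: two sequential theories are definitionally equivalent if they have a bi-interpretation in which both interpretations are one-dimensional and preserve identity.

\begin{thm}\label{main}
Let $T_1,T_2$ be rich theories, and let $U$ be a nonprincipal ultrafilter on $\omega$. The following are equivalent.
\begin{description}
\item[(i)] $T_1$ and $T_2$ are definitionally equivalent.
\item[(ii)] Some concrete equivalence $\Cat(T_1)\to\Cat(T_2)$ preserves $U$-ultraproducts up to natural isomorphism.
\end{description}
If $T_1$ and $T_2$ are complete, these are also equivalent to each of the following.
\begin{description}
\item[(iii)] There is a concrete equivalence $\Cat(T_1)\to\Cat(T_2)$.
\item[(iv)] For some $\lambda$, a $\lambda$-monster of $T_1$ and a $\lambda$-monster of $T_2$ have the same universe and the same automorphism group.
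\end{description}
If both theories eliminate imaginaries, then ``concrete'' can be deleted from (ii) and (iii), and in (iv) it is enough that the two groups be bicontinuously isomorphic.
\end{thm}

\pf Clearly (i) implies the other conditions. Lemma~\ref{cat} in the Appendix shows that (iii) implies (iv), in both versions. So it suffices to derive (i) from (ii) and from (iv). We do so through the following statement.
\begin{description}
\item[($*$)] There is an invertible interpretation $\Delta$ of $T_2$ in $T_1$ such that each completion of $T_1$ has a monster $C_1$ with an equivariant isomorphism $\iota:C_2\to\Delta(C_1)$. Here $C_2$ is a monster with the same automorphism group as $C_1$. In the concrete versions, $C_1$ and $C_2$ have the same universe and the two actions coincide.
\end{description}
Condition (iv) gives ($*$) by Theorem~\ref{group}.
\medskip

\emph{From (ii) to ($*$).} Let $F$ be the equivalence. The connected components of a model category correspond to the completions of the theory. So $F$ induces a bijection $t\mapsto t'$ between the completions of $T_1$ and those of $T_2$.

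Fix $t$. For each infinite successor cardinal $\lambda$, Lemma~\ref{cat} and Theorem~\ref{group} give a $\lambda$-monster $C$ of $t$ and an invertible interpretation of $t'$ in $t$ whose value at $C$ is equivariantly isomorphic to $F(C)$. There are only countably many interpretations, so one of them, $\Delta_t$, works for arbitrarily large $\lambda$. Any $M\models t$ is a small elementary submodel of such a $C$. The fixed points of $G_M$ form a copy of $F(M)$ in $F(C)$, by Lemma~\ref{cat}, and they form $\Delta_t(M)$ in $\Delta_t(C)$. Automorphisms of $M$ extend to $C$. Hence
\begin{equation}\label{local}
F(M)\cong\Delta_t(M)\quad\mbox{equivariantly for $\Aut(M)$, for every $M\models t$.}
\end{equation}

We claim that, in all completions $s$ in some neighbourhood of $t$, the interpretations $\Delta_s$ and $\Delta_t$ are definably isomorphic. Otherwise there is a sequence of counterexamples $t_i$ converging to $t$. Let $D_i$ be an $\aleph_1$-monster of $t_i$, and let $G_i=\Aut(D_i)$. Then $\prod_UD_i\models t$, and $\Delta_t$ defines a structure in $D_i$ for almost all $i$. From (ii) and (\ref{local}) we get an isomorphism
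\[\zeta:\prod\nolimits_UF(D_i)\to\prod\nolimits_U\Delta_t(D_i)\]
that commutes with the action of $\prod_iG_i$.

By Lemma~\ref{cover}, there are $y_i,e_i$ in the monster $F(D_i)$ such that $\pi$ maps $G_iy_i\times G_ie_i$ onto it. Write $\zeta([y_i])=[y_i']$ and $\zeta([e_i])=[e_i']$. Let $h_i$ be the set of all pairs
\[\bigl(\pi(\sigma y_i,\tau e_i),\ \pi(\sigma y_i',\tau e_i')\bigr)\qquad(\sigma,\tau\in G_i)\]
whose entries are both defined, the second being computed in $\Delta_t(D_i)$. Since $\zeta$ commutes with $\pi$ and with $\prod_iG_i$, its graph is $\prod_Uh_i$. The signature is finite, so by \L o\'s's theorem $h_i$ is an isomorphism for almost all $i$.

Identify $F(D_i)$ with $\Delta_{t_i}(D_i)$ by (\ref{local}). Then $h_i$ is the image of a product of two orbits under a definable map, so it is type-definable in $D_i^{\eq}$. A type-definable function between definable sets is definable. This contradicts the choice of $t_i$ and proves the claim.

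By compactness of the space of completions, a definition by finitely many cases gives one interpretation $\Delta$ that is definably isomorphic to $\Delta_t$ in every $t$. It induces the bijection $t\mapsto t'$, so (I1) holds. This bijection is continuous, hence a homeomorphism. Thus every sentence is equivalent in $T_1$ to the translation of a sentence of $T_2$. Each instance of (I2), and likewise (I3), is witnessed in every completion by some formula. That formula works on a neighbourhood, so finitely many cases again give a witness for $T_1$. This proves ($*$), with $C_2=F(C_1)$.
\medskip

\emph{From ($*$) to (i).} We show that, in each completion, the domain $Y$ of $\Delta$ has a definable injection into the universe. Under elimination of imaginaries there is nothing to prove. In the concrete versions, each $y\in Y$ has the same stabilizer as the element $\iota^{-1}(y)$ of $C_1$, so the two are interdefinable. Hence $y$ lies in a definable subset of $Y$ that injects definably into $C_1$. Finitely many such subsets cover $Y$. Composing the two injections in the definition of richness gives any finite number of definable injections with disjoint ranges. So all of $Y$ injects definably into $C_1$.

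By compactness and a definition by cases, one formula gives such an injection in all models of $T_1$. The same argument applies to the inverse interpretation. Transporting both interpretations along these injections makes them one-dimensional and identity-preserving. The theorem of Friedman and Visser now gives (i). \qed

\noindent{\bf Remark 1.} (three notions of equivalence) Barrett and Halvorson \cite{BH} show that definitional equivalence implies Morita equivalence, which implies equivalence of model categories, and that both implications are strict. By Theorem~\ref{main}, all three coincide for complete rich theories that eliminate imaginaries. For rich theories in general, the proof uses ultraproducts only to fit the different completions together. $\Box$
\bigskip

\noindent{\bf Remark 2.} (weaker hypotheses) By Lemma~\ref{cat} and Theorem~\ref{group}(i), complete theories that code finite sets and have equivalent model categories are bi-interpretable with parameters, whatever their signatures. We do not know whether definable rigidity can be dropped from Theorem~\ref{group}(ii) or from Theorem~\ref{main}. $\Box$
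\bigskip

The theories $\PA$ and $\ZF$ are \emph{tight}: bi-interpretable extensions of either one, in its own language, have the same theorems. This is due to Visser \cite{Visser} for $\PA$ and to Enayat \cite{Enayat} for $\ZF$. For these theories even completeness can be dropped.

\begin{cor}
Two extensions of $\PA$ in the language of arithmetic have equivalent model categories if and only if they have the same theorems. The same holds for extensions of $\ZF$ in the language of set theory.
\end{cor}

\pf An equivalence matches the completions of the two theories. Matched completions are definitionally equivalent by Theorem~\ref{main}, and hence equal by tightness. \qed

\section{Testing with abstract groups}

Two small index theorems let us dispense with bicontinuity. The first is due to Lascar and Shelah \cite{LS}: if $M$ is saturated of uncountable size $\lambda=\lambda^{<\lambda}$, then every subgroup of $\Aut(M)$ of index at most $\lambda$ contains the pointwise stabilizer of a small set. The second is due to Lascar \cite{La94}: if $M\models\PA$ is countable and arithmetically saturated, then every subgroup of $\Aut(M)$ of countable index contains the stabilizer of an element.

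Recall that $M\models\PA$ is \emph{arithmetically saturated} if it is recursively saturated and its standard system $\SSy(M)$ is closed under arithmetical definability. We use the following standard facts about countable such $M$; see \cite{KS06}.
\begin{itemize}
\item The type of each finite tuple belongs to $\SSy(M)$, and tuples of the same type are conjugate.
\item Every finitely satisfiable set of formulas in $\SSy(M)$, with finitely many variables and parameters, is realized. In particular, an element fixed by the stabilizer of $a$ is definable from $a$.
\item Every consistent set of formulas in $\SSy(M)$ has a completion in $\SSy(M)$.
\item $M$ is determined up to isomorphism by $\Th(M)$ and $\SSy(M)$.
\end{itemize}
Call a relation \emph{coded} if it is defined by a parameter-free set of formulas belonging to $\SSy(M)$. Orbits are coded, coded relations are closed under conjunction and existential quantification, and two disjoint coded relations are separated by a formula.

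\begin{thm}\label{arith}
Suppose that $M_1,M_2$ are both uncountable saturated models of $\PA$, or both uncountable saturated models of $\ZF$, or both countable arithmetically saturated models of $\PA$. If $\Aut(M_1)$ and $\Aut(M_2)$ are isomorphic as abstract groups, then $M_1\cong M_2$.
\end{thm}

\pf Identify both groups with $G$.

Consider first the uncountable cases. The theories are unstable, so $\lambda_j=|M_j|$ satisfies $\lambda_j^{<\lambda_j}=\lambda_j$ \cite[Theorem VIII.4.7]{Shelah}. In particular it is regular. Say $\lambda_1\le\lambda_2$. The stabilizer of each element of $M_1$ contains the stabilizer of fewer than $\lambda_2$ elements of $M_2$. If $\lambda_1<\lambda_2$, some set of fewer than $\lambda_2$ elements of $M_2$ would therefore have trivial stabilizer, which is impossible. So $\lambda_1=\lambda_2$, and by the small index theorem the isomorphism is bicontinuous. Theorem~\ref{group} and tightness give $\Th(M_1)=\Th(M_2)$. Saturated models of one complete theory and of the same size are isomorphic.

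Now let the models be countable and arithmetically saturated.
\medskip

\emph{Step 1: the orbit descriptions hold in $M_1$.} Let $P\subseteq M_1$ be an orbit with type $p$, and let $\varphi$ relatively define $R\subseteq P^k$. We show that $R$ has a description of the form (\ref{pp}), with $O$ and the $O_j$ orbits of finite tuples of $M_1$. We may set aside the trivial cases, in which $k=1$, $|P|=1$, or $R=\emptyset$.

Choose a sequence $(t_i)_{i\in\omega}$, arithmetical in $p$, that is dense among the completions of $p(v^1)\cup\dots\cup p(v^k)\cup\{\varphi\}$. Apply Lemma~\ref{tables} in a monster of $\Th(M_1)$, with $A$ the submodel of definable elements. Consider the conditions it imposes on the $y_i,b_i,e^j$, with ``over $e^j$'' in place of ``over $N_j$''. They form a consistent set of formulas in $\SSy(M_1)$. Take a completion in $\SSy(M_1)$. Its restrictions to $(e^1,\dots,e^k)$ and to $(e^j,y_0,b_0^j)$ determine orbits $O$ and $O_j$. In the monster, (\ref{pp}) holds by the argument given for Lemma~\ref{same}. For $v$ in $M_1$, the witnesses required by (\ref{pp}) are specified by a set of formulas in $\SSy(M_1)$. So (\ref{pp}) holds in $M_1$ too.

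Similarly, in the proof of Lemma~\ref{cover} take $B=\emptyset$, let the $a_i$ be the definable elements, and complete the conditions on the $y_i$ and $e$ within $\SSy(M_1)$. We obtain a pair $(y,e)$ in $M_1$ with the following property. If $(y,e)$ is definable from $u\in M_1$, then a definable partial function maps $Gu\times Gu$ onto $M_1$. This holds in the monster, and again the witnesses can be found in $M_1$. Everything in this step also applies to $M_2$.
\medskip

\emph{Step 2: kernels are coded.} By Lascar's theorem, each orbit $P\subseteq M_1$ is the image of some orbit $P^*\subseteq M_2$ under an equivariant map. We show that the kernel $E$ of any such map is coded in $M_2$. The argument is the familiar coheir proof that tuples with the same type over a model have Lascar distance at most two.

Let $b\in P^*$ map to $a\in P$, and choose $a'\in M_1$ with $G_{a'}\subseteq G_b$. Then $a$ is definable from $a'$. Let $K\prec M_1$ be generated by $a$. Consider the conditions on $z$ saying that $z$ has the same type over $K$ as $a'$, and that $z$ satisfies no formula over $a'$ that lacks a solution in $K$. They are consistent and arithmetical in $\tp(a')$. So they are realized by some $ga'$ with $g\in G_a$. Let $O$ be the orbit of $(b,gb)$. We claim that
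\[b_1\mathrel{E}b_2\iff\exists b_3\ \bigl[(b_1,b_3)\in O\wedge(b_2,b_3)\in O\bigr].\]
The right side implies the left, since $O\subseteq E$. For the converse we may assume that $b_1=b$ and $b_2=\sigma b$ with $\sigma\in G_a$. Let $r=\tp(a',ga')$. The type $r(a',z)$ extends to a coheir over $K$. By invariance, this coheir also contains $r(\sigma a',z)$. So some $z\in M_1$ realizes both types. Write $z=\tau a'$ with $\tau\in G$, and put $b_3=\tau b$. The map $\rho a'\mapsto\rho b$, for $\rho\in G$, is well defined and equivariant. It sends $(a',z)$ to $(b_1,b_3)$, $(\sigma a',z)$ to $(b_2,b_3)$, and $(a',ga')$ to $(b,gb)$. This proves the claim, so $E$ is coded.
\medskip

\emph{Step 3: transfer to $M_2$.} Choose, in any way, one map $P^*\to P$ as above for each orbit $P\subseteq M_1$. The preimage of an orbit of tuples of $M_1$ is obtained from a single orbit of $M_2$ by closing each coordinate under the corresponding kernel. So it is coded, by Step 2. By Step 1, the preimage of every relatively definable $R\subseteq P^k$ is then coded. This applies to the complement of $R$ as well. Hence the preimage is relatively definable in $(P^*)^k$.

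Taking $R$ to be equality shows that $E$ is relatively definable. By compactness it extends to a definable equivalence relation on a definable set. The least element of the class of $b$ has the same stabilizer as $a$. By symmetry, the two models have the same stabilizers of elements. (Compare the results on recognizing stabilizers in \cite{NS14}, which we do not use.)

We can therefore choose $u_j\in M_j$ with $G_{u_1}=G_{u_2}$, such that $u_j$ defines the pair found for $M_j$ in Step 1. Apply the first paragraph of this step to the resulting bijection between their orbits, in both directions. This gives hypothesis (c) of Lemma~\ref{glue}. Hypothesis (b) holds by Step 1, and (a) because the types belong to the standard systems. So the two theories are bi-interpretable, and they are equal by tightness. The standard systems are equal by \cite{KS95}. Hence $M_1\cong M_2$. \qed

The corresponding question for countable models that are only recursively saturated \cite[Question 7]{NS15} is not settled here.

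\appendix
\section{Appendix}

The following lemma is standard in the theory of accessible categories; compare \cite{La82}. We include a proof for the reader's convenience.

\begin{lem}\label{cat}
Let $T_1,T_2$ be complete theories with infinite models, and let $F:\Cat(T_1)\to\Cat(T_2)$ be an equivalence. Let $\lambda=\mu^+$, where $\mu$ is infinite and at least the size of both signatures. If $C$ is a $\lambda$-monster of $T_1$, then $F(C)$ is a $\lambda$-monster of $T_2$. Moreover, $F$ matches the small elementary submodels of $C$ with those of $F(C)$, and it matches their pointwise stabilizers. In particular, it induces a bicontinuous isomorphism $\Aut(C)\to\Aut(F(C))$.
\end{lem}

\pf Directed colimits in a model category are computed on universes, and every model is the $\lambda$-directed union of its small elementary submodels. So $M$ is small if and only if, whenever $M$ is the colimit of a $\lambda$-directed system, one of the canonical maps is an isomorphism. Thus $F$ preserves and reflects smallness.

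A model $C$ is $\lambda$-saturated if and only if, for every morphism $M\to N$ between small models, each morphism $M\to C$ extends along it. Such a $C$ is a monster if and only if any two morphisms from one small model to $C$ differ by an automorphism of $C$. Both conditions are preserved by $F$.

Finally, the small elementary submodels of $C$ are the ranges of the morphisms $i:M\to C$ with $M$ small. Those of $F(C)$ are the ranges of the corresponding $F(i)$, since $F$ is full and essentially surjective. An automorphism $\sigma$ fixes the range of $i$ pointwise exactly when $\sigma i=i$, that is, when $F(\sigma)F(i)=F(i)$. \qed

\end{document}
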